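\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\E}{\mathsf{E}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lpm}[3]{\langle #1\,|\,#2\,|\,#3\rangle}

\title[A linear Tutte polynomial inequality]{A linear Tutte polynomial inequality for lattice path and multi-path matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multiplicative Merino--Welsh inequality asks that the ratio $T(M;2,0)T(M;0,2)/T(M;1,1)^2$ be at least $1$. Knauer, Mart\'inez-Sandoval and Ram\'irez Alfons\'in proved that it is at least $4/3$ for connected lattice path matroids with $n\ge3$ elements. We raise this bound to $4/3+(n-3)/60$ and extend it to the larger class of multi-path matroids. For connected lattice path matroids we show that the minimum of the ratio is asymptotic to $8\pi n/81$. On the way we find the least $x>0$ for which $T(M;x,0)T(M;0,x)/T(M;1,1)^2$ is bounded away from zero on the connected members of either class. It is $1.7535\ldots$, the positive root of $x^2+x=2+2\sqrt2$.
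\end{abstract}

\maketitle

\section{Introduction}

For a connected graph $G$, the values $T(G;1,1)$, $T(G;2,0)$ and $T(G;0,2)$ of the Tutte polynomial count spanning trees, acyclic orientations and totally cyclic orientations. Merino and Welsh~\cite{MW} conjectured that, in the absence of loops and bridges, the first number never exceeds both of the others. Conde and Merino~\cite{CM} proposed the following stronger form.

\begin{conj}[Multiplicative Merino--Welsh conjecture]\label{conj}
Every connected graph $G$ without loops or bridges satisfies $T(G;2,0)\cdot T(G;0,2)\ge T(G;1,1)^2$.
\end{conj}

This is known for series-parallel graphs~\cite{NR} and chordal graphs~\cite{XDX}, but it is open in general. For a matroid $M$ without loops or coloops, put
\[
R_x(M)=\frac{T(M;x,0)\cdot T(M;0,x)}{T(M;1,1)^2}.
\]
Beke, Cs\'aji, Csikv\'ari and Pituk~\cite{BCCP} showed that $R_2(M)\ge1$ can fail, by doubling every element of a large uniform matroid. On the other hand, Jackson~\cite{Jac} proved that $R_3(M)\ge1$ always holds. After improvements in~\cite{BCCP2,Csi}, Liu~\cite{Liu} showed that the best constant in place of $3$ is $2.2266\ldots$; Chen and Xie~\cite{CX} gave another proof. The inequality $R_2(M)\ge 1$ does hold for split matroids~\cite{FS} and for matroids of cyclic width at most $7$ or cyclic height at most $6$~\cite{KMM}.

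Our starting point is a theorem of Knauer, Mart\'inez-Sandoval and Ram\'irez Alfons\'in~\cite[Theorem 1.3]{KMR}: a lattice path matroid without loops or coloops has $R_2(M)\ge4/3$, unless it is a direct sum of copies of $U_{1,2}$. To our knowledge this is still the best bound for the class. We replace the constant by a linear function of the size. We also pass to the \emph{multi-path matroids} of Bonin and Gim\'enez~\cite{BG}, which include all lattice path matroids and all whirls.

\begin{thm}\label{thm:main}
Let $M$ be a connected multi-path matroid with $n\ge3$ elements. Then
\[
T(M;2,0)\cdot T(M;0,2)\ge\Bigl(\frac43+\frac{n-3}{60}\Bigr)\cdot T(M;1,1)^2,
\]
with equality if and only if $n=3$.
\end{thm}

The linear order is best possible, although the slope $1/60$ is not. For lattice path matroids we determine the exact asymptotic slope.

\begin{thm}\label{thm:asym}
The minimum of $R_2(M)$ over the connected lattice path matroids with $n$ elements is
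\[
\Bigl(\frac{8\pi}{81}+o(1)\Bigr)\,n .
\]
It is asymptotically attained by a uniform matroid of middle rank in which two elements have been doubled.
\end{thm}

Both proofs evaluate the Tutte polynomial at a point $x<2$ and then move to $x=2$. The next result says how small $x$ can be. Throughout the paper,
\[
\xi=\frac{\sqrt{9+8\sqrt2}-1}{2}=1.7535\ldots,\qquad
\kappa=\frac{\xi^2(1+\xi)^2}{25}=\frac{12+8\sqrt2}{25}=0.9325\ldots
\]

\begin{thm}\label{thm:threshold}
Every connected multi-path matroid $M$ with at least three elements satisfies $R_\xi(M)\ge\kappa$, and some lattice path matroid attains equality. If $0<x<\xi$, then $R_x$ takes arbitrarily small values on connected lattice path matroids.
\end{thm}

Section~\ref{sec:basic} fixes notation. In Section~\ref{sec:snakes} we reduce multi-path matroids to the snakes of~\cite{KMR} and to a cyclic variant of them, and we evaluate the Tutte polynomials of both. Theorems~\ref{thm:threshold} and~\ref{thm:main} are proved in Section~\ref{sec:mw}, and Theorem~\ref{thm:asym} in Section~\ref{sec:asym}.

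\section{Basic definitions and properties}\label{sec:basic}

We follow~\cite{Oxl} for matroid terminology and~\cite{BO} for the Tutte polynomial
\[
T(M;x,y)=\sum_{A}(x-1)^{r(M)-r(A)}(y-1)^{|A|-r(A)} .
\]
It is multiplicative over direct sums, and duality exchanges its variables. We have $T(M)=T(M\setminus e)+T(M/e)$ unless $e$ is a loop or a coloop. Relaxing a circuit-hyperplane adds $x+y-xy$ to it. For $x>0$ we write
\[
b(M)=T(M;1,1),\qquad g_x(M)=\sqrt{T(M;x,0)\,T(M;0,x)},
\]
so that $R_x=g_x^2/b^2$. The following use of the Cauchy--Schwarz inequality goes back to Jackson~\cite{Jac}; see also~\cite[Lemma 4.3]{KMR}.

\begin{lem}\label{lem:cs}
If $T(M)=\sum_iT(M_i)$, then $b(M)=\sum_ib(M_i)$ and $g_x(M)\ge\sum_ig_x(M_i)$. In particular, $R_x(M)\ge\min_iR_x(M_i)$.
\end{lem}

We need the broken circuit theorem in the following form~\cite[Section 7.4]{Bjo}. If $M$ is loopless, of rank $r\ge1$ and with $n$ elements, then there is a simplicial complex on a set of $n-1$ elements such that
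\begin{equation}\label{eq:nbc}
T(M;x,0)=x\sum_{i=0}^{r-1}f_i\,(x-1)^{r-1-i},
\end{equation}
where $f_i$ is its number of faces of size $i$. For $M=U_{r,n}$ one has $f_i=\binom{n-1}{i}$.

Finally, we use a standard fact about transversal matroids.

\begin{lem}\label{lem:cyclic}
If $X$ is a union of circuits of a transversal matroid, then exactly $r(X)$ sets of any presentation meet $X$.
\end{lem}

\begin{proof}
By K\H{o}nig's theorem, $r(X)=\min_{Z\subseteq X}(\nu(Z)+|X\setminus Z|)$, where $\nu(Z)$ counts the sets that meet $Z$. If $Z$ attains the minimum, then every element of $X\setminus Z$ is a coloop of the restriction to $X$. Hence $Z=X$.
\end{proof}

\section{Multi-path matroids and snakes}\label{sec:snakes}

\subsection*{Diagrams and ribbons}
Take two lattice paths with steps $\E=(1,0)$ and $\N=(0,1)$ that have the same endpoints and do not cross. The paths that stay between them, each recorded as the set of positions of its $\N$ steps, are the bases of a \emph{lattice path matroid} (LPM)~\cite{BMN}. Equivalently, an LPM is a transversal matroid presented by pairwise incomparable intervals of a linear order. The class is closed under duality. An LPM with $n\ge2$ elements is connected exactly when its two bounding paths meet only at their ends. In that case we call the set $D$ of unit squares between them its \emph{diagram}, and we call these squares \emph{cells}.

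Cells are ordered coordinatewise. The cell with lower left corner $(i,j)$ has \emph{level} $i+j+1$, so the first cell has level $1$ and the last has level $n-1$. The \emph{successors} of a cell $c$ are those of $c+\E$ and $c+\N$ that lie in $D$. For cells $c\le c'$, the set $D[c,c']=\{d\in D:c\le d\le c'\}$ is again a diagram, with first cell $c$ and last cell $c'$. Rotating a diagram by a half-turn gives an isomorphic matroid.

A \emph{ribbon} of $D$ is a walk from the first cell to the last in which each step goes to a successor. A step is \emph{forced} if the cell it leaves has only one successor. The directions of the forced steps of a ribbon $\rho$, read in order, form a word $f(\rho)$ in the letters $\E,\N$.

A \emph{snake} is a connected LPM whose diagram has only one ribbon. We denote it by $S_w$, where $w$ is the word of steps of that ribbon. Thus $S_w$ has $|w|+2$ elements, and $S_\emptyset=U_{1,2}$. More generally, let $\lpm{w}{D}{w'}$ be the LPM whose diagram consists of $D$, a chain of cells with steps $w$ leading into the first cell of $D$, and a chain of cells with steps $w'$ leaving the last cell of $D$.

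The next lemma is a version of~\cite[Proposition 4.2]{KMR} that keeps track of the two minors.

\begin{lem}\label{lem:peel}
Let $D$ be a diagram with first cell $c$ and last cell $c'\ne c$, and let $M=\lpm{w}{D}{w'}$. For each successor $c+X$ of $c$, put $D_X=D[c+X,c']$.
\begin{enumerate}
\item If $c+X$ is the only successor of $c$, then $M=\lpm{wX}{D_X}{w'}$.
\item If $c$ has two successors, then the element $e=|w|+2$ satisfies
\[
M\setminus e\cong\lpm{w}{D_\E}{w'},\qquad M/e\cong\lpm{w}{D_\N}{w'}.
\]
\end{enumerate}
The symmetric statements hold at the last cell of $D$.
\end{lem}

\begin{proof}
Part (1) holds by definition. For (2), note that after $e-1$ steps a basis path is at the upper left or the lower right corner of $c$. If step $e$ is $X$, then the path moves to the corresponding corner of $c+X$ and continues along cells that are at least $c+X$. Removing this step superimposes $c$ and $c+X$. This is a bijection from the basis paths of $M$ whose step $e$ is $X$ to the basis paths of $\lpm{w}{D_X}{w'}$. The last assertion follows by rotation.
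\end{proof}

A cell of $D_X$ has the same successors in $D_X$ as in $D$. So iterating Lemma~\ref{lem:peel} gives the following expansion.

\begin{cor}\label{cor:ribbon}
We have $T(\lpm{w}{D}{w'})=\sum_\rho T(S_{wf(\rho)w'})$, where $\rho$ runs over the ribbons of $D$.
\end{cor}

Unlike the signed expansion that comes from subdividing the base polytope into snakes (see~\cite{FMP}), this one has only positive terms, so Lemma~\ref{lem:cs} applies to it.

\subsection*{Evaluations for snakes}
A \emph{run} of a word is a maximal block of equal letters. Put
\[
\sigma_\ell(x)=1+x+\dots+x^\ell,\qquad
X_\E=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
X_\N=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
\one=\begin{pmatrix}1\\1\end{pmatrix}.
\]
Let $\lambda_\ell$ be the common spectral norm of $X_\E^\ell$ and $X_\N^\ell$. Then $\lambda_\ell^2+\lambda_\ell^{-2}=\ell^2+2$. In particular $\lambda_2^2=3+2\sqrt2=\sigma_2(\xi)$, which is where $\xi$ comes from. For $x=2$, the product formula below is~\cite[Proposition 3.5]{KMR}.

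\begin{prop}\label{prop:snake}
Let $w=w_1\cdots w_m$ have runs of lengths $\ell_1,\dots,\ell_k$. Then
\[
T(S_w;x,0)=x\prod_{\N\text{-runs}}\sigma_{\ell_i}(x),\qquad
T(S_w;0,x)=x\prod_{\E\text{-runs}}\sigma_{\ell_i}(x),
\]
and $b(S_w)=\one^{T}X_{w_1}\cdots X_{w_m}\one$. Hence $b(S_w)\ge m+2$, with equality if $k\le1$. If $k\ge2$, then
\begin{equation}\label{eq:norm}
b(S_w)^2\le\bigl((\ell_1+1)^2+1\bigr)\bigl((\ell_k+1)^2+1\bigr)\prod_{i=2}^{k-1}\lambda_{\ell_i}^2 .
\end{equation}
\end{prop}

\begin{proof}
Let $(P,Q)$ be the Tutte polynomials of $S_w\setminus1$ and $S_w/1$, so that $T(S_w)=P+Q$. For the empty word the pair is $(x,y)$. Prefixing $\E$ adds an element parallel to the first one and turns the pair into $(P+Q,yQ)$. Dually, prefixing $\N$ turns it into $(xP,P+Q)$.

Setting $x=y=1$ gives the formula for $b(S_w)$. When $y=0$, prefixing $\E$ preserves $P+Q$ and resets $Q$ to $0$, while prefixing $\N^\ell$ to a word with $Q=0$ multiplies $P+Q$ by $\sigma_\ell(x)$. This gives $T(S_w;x,0)$, and $T(S_w;0,x)$ is dual. Finally, \eqref{eq:norm} follows from $\|X_\E^\ell\one\|^2=\|X_\N^\ell\one\|^2=(\ell+1)^2+1$ and $X_\N=X_\E^T$.
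\end{proof}

\subsection*{Closed snakes}
A \emph{multi-path matroid} is a transversal matroid on a cyclically ordered set that has a presentation by pairwise incomparable arcs. This class contains the LPMs and is closed under minors and duality~\cite{BG}.

Let $k\ge2$, and let $p_1,s_1,\dots,p_k,s_k\ge2$. In the wheel with $k$ spokes, replace the $i$th spoke by $p_i$ parallel edges and the $i$th rim edge by a path of $s_i$ edges. Call the resulting graph $G$. The \emph{closed snake} with these parameters is the transversal matroid on the edges of $G$ with one set for each vertex of the rim, consisting of the edges at that vertex.

\begin{prop}\label{prop:closed}
A closed snake $M$ satisfies
\[
T(M;x,0)=\prod_i\sigma_{s_i}(x)-1,\qquad
T(M;0,x)=\prod_i\sigma_{p_i}(x)-1,\qquad
b(M)\le\prod_i\lambda_{p_i}\lambda_{s_i}.
\]
\end{prop}

\begin{proof}
Given a system of distinct representatives, let each rim vertex point along the edge that represents it. Either the pointers lead from every vertex to the hub, or they run around the rim. So the bases of $M$ are the spanning trees of $G$, each arising from one system, together with the rim, which arises from two. Thus $M$ is obtained from $M(G)$ by relaxing the rim, and $T(M)=T(G)+x+y-xy$.

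We count the proper $q$-colourings of $G$. Fix the colour of the hub. A rim path with $s$ edges has as its transfer matrix the restriction of $(J-I)^s$ to the other $q-1$ colours, where $J$ is the $q\times q$ all-ones matrix. This restriction has the eigenvalue $((q-1)^{s+1}+(-1)^s)/q$ on constant vectors, and the eigenvalue $(-1)^s$ on their orthogonal complement. With $r=\sum_i s_i$, the chromatic polynomial therefore satisfies
\[
\frac{\chi_G(q)}{q}=\prod_i\frac{(q-1)^{s_i+1}+(-1)^{s_i}}{q}+(-1)^r(q-2).
\]
Substituting $q=1-x$ and multiplying by $(-1)^r$ gives $T(G;x,0)=\prod_i\sigma_{s_i}(x)-1-x$. The first formula follows. The planar dual of $G$ is a graph of the same kind with the $p_i$ and the $s_i$ exchanged, which gives the second.

To count systems of representatives, go around the rim vertex by vertex, and record $1$ or $0$ according to whether the current vertex is already represented. Passing a spoke allows the transitions $0\to0$, $0\to1$ and $1\to1$. Passing a rim edge to the next vertex allows $0\to0$, $1\to0$ and $1\to1$. Hence $b(M)+1$ is the trace of $\prod_iX_\E^{p_i}X_\N^{s_i}$. This matrix has determinant $1$ and norm at most $\prod_i\lambda_{p_i}\lambda_{s_i}$, so its trace is at most $\prod_i\lambda_{p_i}\lambda_{s_i}+1$.
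\end{proof}

Reducing to matroids in which every element lies in a series or parallel pair is a familiar step in this subject~\cite{Jac,NR,KMM}. Here we must also preserve connectivity and identify the matroids that remain.

\begin{prop}\label{prop:structure}
Let $M$ be a connected multi-path matroid with at least two elements. Then $M$ is a snake, or $M$ is a closed snake, or there is an element $e$ for which $M\setminus e$ and $M/e$ are both connected.
\end{prop}

\begin{proof}
If $M$ is an LPM, apply Lemma~\ref{lem:peel} at the first cell that has two successors, if there is one. So suppose that $M$ is not an LPM. Let it have $n$ elements and rank $r$. Since $M$ is not uniform, $2\le r\le n-2$. The arcs of a presentation are then nonempty and proper. Their first elements are distinct, so there are exactly $r$ arcs $A_1,\dots,A_r$. Call a pair of cyclically consecutive elements a \emph{gap}. Every gap is contained in some arc, since otherwise cutting the cycle there would present $M$ as an LPM.

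Suppose that $e$ lies in no $2$-element cocircuit. We claim that $M\setminus e$ is connected. This matroid has rank $r$, has no coloops, and is presented by the $r$ nonempty sets $A_j\setminus\{e\}$. If $(X,Y)$ were a separation, then $X$ and $Y$ would be unions of circuits with $r(X)+r(Y)=r$. By Lemma~\ref{lem:cyclic}, no arc would meet both. But some gap avoiding $e$ has one element in $X$ and one in $Y$. This proves the claim.

The dual $M^*$ is also a connected multi-path matroid and not an LPM. Hence $M/e$ is connected whenever $e$ lies in no $2$-element circuit. We may therefore assume that every element lies in a circuit or a cocircuit of size $2$. We make two observations.

(a) If $\{e,f\}$ is a circuit, then exactly one arc meets it, by Lemma~\ref{lem:cyclic}. This arc contains both $e$ and $f$.

(b) If $\{e,f\}$ is a cocircuit, then $e$ lies in an arc of size $2$. To see this, note first that any $j\ge1$ arcs cover at least $j+1$ elements, because $M$ has no coloops. No transversal avoids $\{e,f\}$. So by Hall's theorem some $j$ arcs cover exactly $j+1$ elements, including $e$ and $f$. Since $j+1<n$, their union is a proper subset of the cycle. It is a single arc, because each of its components has more elements than arcs. Finally, $j$ incomparable intervals of size at least $2$ inside an interval of size $j+1$ must be its $j$ consecutive pairs.

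Now consider a gap $\{e,e^+\}$, where $e^-$ and $e^+$ are the neighbours of $e$. We show that it lies in only one arc. This is clear if $e$ lies in only one arc, or if $\{e,e^+\}$ is itself an arc. Otherwise, by (a) and (b), $\{e^-,e\}$ is an arc. Then any arc containing the gap begins at $e$, and there is only one such arc.

Thus the arcs follow one another around the cycle, each beginning at the last element of the previous one. View the arcs as the vertices of a rim, the shared endpoints as rim edges, and all other elements as spokes. A spoke lies in no arc of size $2$, so by (b) and (a) there is a second spoke at the same vertex. A rim edge lies in two arcs, so by (a) and (b) one of its ends carries no spoke. If only one vertex carried spokes, then $M$ would be a circuit with one element replaced by a parallel class, which is an LPM. Hence $M$ is a closed snake.
\end{proof}

\section{The multiplicative inequality for multi-path matroids}\label{sec:mw}

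The proof of Theorem~\ref{thm:main} has three steps:
\begin{itemize}
\item We bound $R_\xi$ from below by a constant, first for snakes and closed snakes and then by induction.
\item We show that, among all matroids of a given size and rank, the uniform matroid minimizes $R_2/R_x$ for $1<x<2$.
\item We show that for uniform matroids $R_2/R_x$ is at least linear in the size, whatever the rank.
\end{itemize}

\begin{lem}\label{lem:num}
Let $x\ge\xi$. For $\ell\ge1$,
\[
\sigma_\ell(x)\ge\lambda_\ell^2
\qquad\text{and}\qquad
\frac{\sigma_\ell(x)}{(\ell+1)^2+1}\ge\frac{1+x}{5}.
\]
For $\ell\ge2$ we also have $\sigma_\ell(x)/(\ell+2)^2\ge(1+x)^2/25$.
\end{lem}

\begin{proof}
Note that $\sigma_{\ell+1}(x)>\frac74\sigma_\ell(x)$. For the first inequality, $\sigma_1(x)>\frac{11}4>\lambda_1^2$ and $\sigma_2(x)\ge\lambda_2^2$. Next, $\sigma_3(x)\ge1+\xi\lambda_2^2>11$. For $\ell\ge3$, the quantity $\ell^2+2$ grows by a factor of at most $18/11$ at each step. So $\sigma_\ell(x)>\ell^2+2>\lambda_\ell^2$ for all $\ell\ge 3$.

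The second inequality is an equality for $\ell=1$, and it reads $x^2\ge1+x$ for $\ell=2$. The third reads $9x^2-7x+9\ge0$ for $\ell=2$. From $\ell=2$ on, the two denominators grow by factors of at most $17/10$ and $25/16$, both less than $7/4$.
\end{proof}

\begin{prop}\label{prop:const}
Let $x\in\{\xi,2\}$, and let $M$ be a connected multi-path matroid with $n\ge4$ elements. Then $R_x(M)\ge x^2(1+x)^2/25$. That is, $R_\xi(M)\ge\kappa$ and $R_2(M)\ge36/25$.
\end{prop}

\begin{proof}
For snakes this follows from Proposition~\ref{prop:snake} and Lemma~\ref{lem:num}. If the word has a single run, use the third inequality of the lemma. Otherwise use~\eqref{eq:norm}, with the second inequality for the first and last runs and the first inequality for the other runs.

For closed snakes we use Proposition~\ref{prop:closed}. At $x=\xi$, both products of $\sigma$'s are at least $\lambda_2^4>33$, so $R_\xi(M)\ge(32/33)^2>\kappa$. At $x=2$, both are at least $49$. Moreover $\sigma_\ell(2)\ge\frac76(\ell^2+2)\ge\frac76\lambda_\ell^2$ for $\ell\ge2$, and there are at least four parameters. Hence $R_2(M)\ge(7/6)^4(48/49)^2=16/9$.

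Now use induction on $n$. The only connected matroid on four elements that is not a snake is $U_{2,4}$, and $R_x(U_{2,4})=x^2(x+2)^2/36$ satisfies the bound. For $n\ge5$, Proposition~\ref{prop:structure} and Lemma~\ref{lem:cs} complete the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
The connected matroids on three elements are $U_{1,3}$ and $U_{2,3}$. For them $R_\xi=\xi^2(1+\xi)/9>\kappa$, because $1+\xi<25/9$. Larger matroids are covered by Proposition~\ref{prop:const}, and $S_{\E\N}$ attains equality.

Let $0<x<\xi$ and $w=(\E\E\N\N)^k$. The nonnegative matrix $X_\E^2X_\N^2$ has largest eigenvalue $\lambda_2^2$, so $b(S_w)\ge\lambda_2^{2k}$. Therefore $R_x(S_w)\le x^2(\sigma_2(x)/\lambda_2^2)^{2k}$, which tends to $0$.
\end{proof}

The next two results hold for arbitrary matroids.

\begin{lem}\label{lem:lym}
Let $M$ be a matroid of rank $r$ with $n\ge2$ elements and no loops or coloops, and let $1<x<2$. Then
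\[
\frac{R_2(M)}{R_x(M)}\ge\frac{R_2(U_{r,n})}{R_x(U_{r,n})}.
\]
\end{lem}

\begin{proof}
Counting inclusions between faces gives the local LYM inequality $(i+1)f_{i+1}\le(n-1-i)f_i$ for the numbers in~\eqref{eq:nbc}. So $f_i/\binom{n-1}{i}$ is nonincreasing in $i$, whereas $(x-1)^{r-1-i}$ is increasing. Chebyshev's sum inequality, with the weights $\binom{n-1}{i}$ for $0\le i<r$, yields
\[
\frac{T(M;x,0)}{T(M;2,0)}\le\frac{T(U_{r,n};x,0)}{T(U_{r,n};2,0)}.
\]
Multiply this by the same inequality for $M^*$.
\end{proof}

Let $\varphi(t)=t/(1-e^{-t})$, with $\varphi(0)=1$. This function is increasing, and for $t\ge 0$ it satisfies $\varphi(t)\ge\max\{t,1+t/2\}$.

\begin{prop}\label{prop:boost}
Let $M$ be a matroid with $n\ge2$ elements and no loops or coloops. Let $1<x<2$ and $\tau=(2-x)/x$. Then
\[
R_2(M)\ge\varphi\Bigl(\tau\sqrt{\pi(n-2)/2}\Bigr)^2R_x(M)\ge\frac{\pi}{2}\,\tau^2(n-2)\,R_x(M).
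\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:lym} we may assume that $M=U_{r,n}$ with $1\le r\le n-1$. Put $z=x-1$, $u_0=\log(1/z)$ and $h=r-n/2$. By~\eqref{eq:nbc} and the beta integral for a binomial tail,
\[
T(M;x,0)=r\binom{n-1}{r}x^nz^{r-n}\int_{1/x}^1v^{r-1}(1-v)^{n-r-1}\,dv .
\]
Substitute $v=e^u/(1+e^u)$, and define
\[
I(h,a)=\int_a^\infty e^{hu}\cosh(u/2)^{-n}\,du,\qquad F(h)=\log\frac{I(h,0)}{I(h,u_0)}
\]
for $|h|<n/2$. Then $T(M;x,0)T(M;0,x)$ equals $(x^2/z)^nI(h,u_0)I(-h,u_0)$ times a factor that does not depend on $x$. The same formula holds at $x=2$, where $u_0=0$. Since $\cosh(u_0/2)^2=x^2/(4z)$, we obtain
\begin{equation}\label{eq:F}
\frac{R_2(M)}{R_x(M)}=\cosh(u_0/2)^{-2n}\,e^{F(h)+F(-h)} .
\end{equation}

We claim that $F$ is convex. Fix $h$, and let $V(a)$ be the variance of the density on $(a,\infty)$ proportional to $\omega(u)=e^{hu}\cosh(u/2)^{-n}$. Then $F''(h)=V(0)-V(u_0)$. It is known that truncating a log-concave density does not increase its variance (see~\cite{Bur}); we recall the argument. Write $I(a)=I(h,a)$, and let $\mu(a)=\int_0^\infty I(a+v)/I(a)\,dv$ be the mean of $u-a$. Since $\omega$ is log-concave, so is $I$, and hence $\mu$ is nonincreasing. The second moment of $u-a$ is
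\[
\frac{2}{I(a)}\int_a^\infty I(u)\mu(u)\,du\le2\mu(a)^2 .
\]
So $V\le\mu^2$, and $V'=(\omega/I)(V-\mu^2)\le0$. This proves the claim.

Consequently $F(h)+F(-h)\ge2F(0)$. Substitute $y=\tanh(u/2)$, and use $\tanh(u_0/2)=\tau$ together with
\[
\cosh\frac{u+u_0}{2}=\cosh\frac u2\,\cosh\frac{u_0}2\,(1+\tau y).
\]
Then~\eqref{eq:F} gives $R_2(M)/R_x(M)\ge(A/B)^2$, where
\[
A=\int_0^1(1-y^2)^{n/2-1}\,dy,\qquad B=\int_0^1(1-y^2)^{n/2-1}(1+\tau y)^{-n}\,dy .
\]
The function $(1-y^2)^{n/2-1}$ takes values in $[0,1]$, and $(1+\tau y)^{-n}$ is decreasing. Hence, with $t=\tau A(n-1)$,
\[
B\le\int_0^A(1+\tau y)^{-n}\,dy=\frac{1-(1+\tau A)^{1-n}}{\tau(n-1)}\le\frac{1-e^{-t}}{\tau(n-1)}=\frac{A}{\varphi(t)} .
\]
Finally, log-convexity of the gamma function gives
\[
A=\frac{\sqrt\pi\,\Gamma(n/2)}{2\,\Gamma((n+1)/2)}\ge\sqrt{\frac{\pi}{2n}} .
\]
Since $(n-1)^2\ge n(n-2)$, it follows that $t\ge\tau\sqrt{\pi(n-2)/2}$.
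\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=3$ we have $R_2(M)=4/3$. For $4\le n\le9$, Proposition~\ref{prop:const} gives $R_2(M)\ge36/25>4/3+6/60$.

Let $n\ge10$ and put $t=\sqrt{0.031(n-2)}$, so that $t>0.497$. For $x=\xi$ we have $\tau>0.1405$, and so $\pi\tau^2/2>0.031$. By Theorem~\ref{thm:threshold} and Proposition~\ref{prop:boost},
\[
R_2(M)\ge0.932\,\varphi(t)^2,\qquad\text{whereas}\qquad \frac43+\frac{n-3}{60}<1.317+0.538\,t^2 .
\]
If $t\ge2$, then $\varphi(t)\ge t$ suffices, since $0.394\,t^2>1.317$. If $t\le2$, then $\varphi(t)\ge1+t/2$ shows that the difference between the two bounds is at least $-0.385+0.932\,t-0.305\,t^2$. This concave function is positive at $t=0.497$ and at $t=2$, and hence between them.
\end{proof}

The components of a multi-path matroid are multi-path matroids, $R_2$ is multiplicative over direct sums, and $R_2(U_{1,2})=1$. This gives the following statement, which contains~\cite[Theorem 1.3]{KMR}.

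\begin{cor}
Let $M$ be a multi-path matroid without loops or coloops, with components of sizes $n_1,\dots,n_c$. Then
\[
T(M;2,0)\cdot T(M;0,2)\ge T(M;1,1)^2\prod_{i:\,n_i\ge3}\Bigl(\frac43+\frac{n_i-3}{60}\Bigr).
\]
In particular, $R_2(M)=1$ if every component is $U_{1,2}$, and $R_2(M)\ge4/3$ otherwise. The value $4/3$ occurs exactly when one component has three elements and all others have two.
\end{cor}

The requirement that the arcs be incomparable cannot be dropped. The counterexamples of~\cite{BCCP} are the matroids $U_{2k,3k}$, for large $k$, with every element doubled. Their duals are presented by $3k$ disjoint consecutive pairs together with $k$ copies of the whole ground set.

\section{The asymptotic constant for LPMs}\label{sec:asym}

To obtain the sharp constant, we apply Proposition~\ref{prop:boost} with $x$ close to $2$. This requires a nearly optimal lower bound on $R_x$, which we prove as follows:
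\begin{itemize}
\item We show that attaching a snake to one end of a large rectangle costs at most a factor of about $8/9$.
\item We deduce the bound for large rectangles with snakes at both ends.
\item We expand an arbitrary large LPM into such matroids, up to terms that are harmless.
\end{itemize}

Until the proof of Theorem~\ref{thm:asym}, fix $x$ with $1.95\le x<2$, and put
\[
z=x-1,\qquad L(x)=\frac{4x^4z^2}{81(1-z)^2}.
\]
For a word $w$ with run lengths $\ell_1,\dots,\ell_k$, let $\gamma(w)=x^{\ell_k}\prod_{i<k}\sigma_{\ell_i}(x)$. Let $\gamma(\emptyset)=1$.

\begin{lem}\label{lem:end}
Every word $w$ satisfies $\gamma(w)\ge\frac x9\,b(S_w)^2$.
\end{lem}

\begin{proof}
For the empty word this says $1\ge4x/9$. For a single run, $x^\ell/(\ell+2)^2$ equals $x/9$ at $\ell=1$, and it increases with $\ell$ because $x>16/9$.

For $k\ge2$, note that $x^\ell/((\ell+1)^2+1)\ge x^2/10$ for all $\ell\ge1$, because $17/10<x<2$. By~\eqref{eq:norm} and Lemma~\ref{lem:num},
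\[
\frac{\gamma(w)}{b(S_w)^2}\ge\frac{1+x}{5}\cdot\frac{x^2}{10}\ge\frac x9 ,
\]
where the last step uses $x(1+x)>50/9$.
\end{proof}

\begin{prop}\label{prop:rect}
Let $0<\Lambda<\sqrt{L(x)}$. For all sufficiently large $m$ the following holds. If $D$ is a rectangle whose ribbons have $m$ steps, and $w,w'$ are any words, then $R_x(\lpm{w}{D}{w'})\ge\Lambda^2$.
\end{prop}

\begin{proof}
Let the ribbons of $D$ have $q$ steps $\N$. Put $M=\lpm{w}{D}{w'}$ and $U=\lpm{\emptyset}{D}{\emptyset}=U_{q+1,m+2}$. Let $w''$ be the reverse of $w'$.

Let $\gamma_\N(w)$ and $\gamma_\E(w)$ be the products of the factors of $\gamma(w)$ that come from $\N$-runs and from $\E$-runs. We have $\sigma_{i+j}(x)\ge x^i\sigma_j(x)$ for all $i,j\ge0$. So Proposition~\ref{prop:snake} gives
\[
T(S_{wvw'};x,0)\ge\gamma_\N(w)\gamma_\N(w'')\,T(S_v;x,0)
\]
for every word $v$, and likewise at $(0,x)$ with $\gamma_\E$. Summing over ribbons by Corollary~\ref{cor:ribbon}, we get $g_x(M)^2\ge\gamma(w)\gamma(w'')g_x(U)^2$.

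Cut each basis path of $M$ where it meets the upper left or lower right corner of the first cell of $D$, and likewise at the last cell. There are $b(S_w)$ possible initial parts and $b(S_{w'})=b(S_{w''})$ possible final parts. Given both, the number of middle parts is at most $\mu=\max_{|i|\le1}\binom m{q+i}$. By Lemma~\ref{lem:end} and~\eqref{eq:nbc},
\[
R_x(M)\ge\frac{x^2}{81}\cdot\frac{g_x(U)^2}{\mu^2}=\frac{x^4}{81}\,H,
\]
where
\[
H=\frac1{\mu^2}\sum_{i,j\ge0}\binom{m+1}{q-i}\binom{m+1}{q+1+j}z^{i+j}.
\]

It remains to show that $\liminf H\ge4z^2/(1-z)^2$ along every sequence of pairs $(m,q)$ with $m\to\infty$. Put $p=m-q$. Since $H$ is symmetric in $p$ and $q$, we may pass to a subsequence and assume that $q\ge p$ and $q/p\to\eta\in[1,\infty]$.

If $\eta=\infty$, then eventually $\mu=\binom m{q-1}$. The term with $(i,j)=(2,0)$ gives
\[
H\ge \frac{z^2}{\mu^2}\binom m{q-3}\binom mq=z^2\,\frac{(q-1)(q-2)(p+1)}{q(p+2)(p+3)}\to\infty .
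\]
If $\eta<\infty$, then $\binom m{q-i}/\binom mq\to\eta^i$ for every integer $i$, and $\mu/\binom mq\to\eta$. Fatou's lemma gives
\[
\liminf H\ge\frac{(1+\eta)^2}{\eta^3}\sum_{i,j\ge0}z^{i+j}\eta^{i-j}.
\]
The sum diverges if $\eta\ge1/z$. Otherwise the factor in front is at least $4z^2$, and the sum is at least $1/(1-z)^2$ because $\eta^{i-j}+\eta^{j-i}\ge2$.
\end{proof}

\begin{prop}\label{prop:limit}
If $M$ runs through connected LPMs whose size $n$ tends to infinity, then $\liminf R_x(M)\ge L(x)$.
\end{prop}

\begin{proof}
Fix $0<\Lambda<\sqrt{L(x)}$, and fix $m$ as in Proposition~\ref{prop:rect}.

We first consider snakes. The quotient $\sigma_\ell(x)/\sigma_\ell(\xi)$ is the average of $(x/\xi)^i$ over $0\le i\le\ell$ with the increasing weights $\xi^i$. By Jensen's inequality it is at least $(x/\xi)^{\ell/2}$. Propositions~\ref{prop:snake} and~\ref{prop:const} then give $R_x(S_w)\ge\kappa(x/\xi)^{|w|/2}$ for $|w|\ge2$. So only finitely many snakes have $R_x<\Lambda^2$, and there is a constant $C$ such that
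\begin{equation}\label{eq:allsnakes}
b(S)\le g_x(S)/\Lambda+C\qquad\text{for every snake }S.
\end{equation}

Let $D$ be the diagram of $M$, and let $1\le t\le n-1-m$. A \emph{frame} consists of two walks along successors. The first goes from the first cell to a cell $c$ of level $t$. The second goes from a cell $c'\ge c$ of level $t+m$ to the last cell. Apply Lemma~\ref{lem:peel} repeatedly at the front until level $t$ is reached, and then at the back until level $t+m$ is reached. This gives
\begin{equation}\label{eq:frames}
T(M)=\sum_{\text{frames }\alpha}T(M_\alpha),\qquad M_\alpha=\lpm{w_\alpha}{D[c,c']}{w'_\alpha},
\end{equation}
for certain words $w_\alpha$ and $w'_\alpha$.

Call a frame \emph{good} if $D[c,c']$ is a full rectangle, and \emph{bad} otherwise. A good frame has $b(M_\alpha)\le g_x(M_\alpha)/\Lambda$, by Proposition~\ref{prop:rect}. In any frame, $D[c,c']$ has at most $2^m$ ribbons. So Corollary~\ref{cor:ribbon}, Lemma~\ref{lem:cs} and~\eqref{eq:allsnakes} give $b(M_\alpha)\le g_x(M_\alpha)/\Lambda+2^mC$. Let $\beta_t$ be the number of bad frames. Applying Lemma~\ref{lem:cs} to~\eqref{eq:frames}, we find
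\begin{equation}\label{eq:bad}
b(M)\le g_x(M)/\Lambda+2^mC\beta_t .
\end{equation}

Consider a bad frame. Some walk with steps $\E,\N$ from $c$ to $c'$ leaves $D$. Let $d$ be its last cell before it first does so. Then $d\in D[c,c']$, $d\ne c'$, and $d$ has only one successor in $D$. Completing the frame through $d$ gives a ribbon of $D$ with a forced step between levels $t$ and $t+m$. Different frames give different ribbons.

Now let $t$ take the values $1,1+m,\dots,1+(K-1)m$, where $K=\lfloor(n-2)/m\rfloor$. The corresponding ranges of steps are disjoint, so
\[
\sum_t\beta_t\le\sum_\rho|f(\rho)|\le\sum_\rho b(S_{f(\rho)})=b(M),
\]
by Proposition~\ref{prop:snake} and Corollary~\ref{cor:ribbon}. Hence $\beta_t\le b(M)/K$ for some $t$. With this $t$, inequality~\eqref{eq:bad} gives
\[
\sqrt{R_x(M)}\ge\Lambda\Bigl(1-\frac{2^mC}{K}\Bigr).
\]
Let $n\to\infty$, and then let $\Lambda\to\sqrt{L(x)}$.
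\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Let $1.95\le x<2$. By Propositions~\ref{prop:boost} and~\ref{prop:limit}, connected LPMs with $n\to\infty$ elements satisfy
\[
\liminf\frac{R_2(M)}{n}\ge\frac\pi2\Bigl(\frac{2-x}{x}\Bigr)^2L(x)=\frac{2\pi x^2(x-1)^2}{81}.
\]
Letting $x\to2$ gives the lower bound $8\pi/81$.

For the upper bound, let $m=n-2$ and $r=\lfloor m/2\rfloor$, and let $D$ be the rectangular diagram of $U_{r,m}$. The connected LPM $M=\lpm{\E}{D}{\E}$ is $U_{r,m}$ with its first and last elements doubled. Deletion and contraction give
\[
T(M)=T(U_{r,m})+2y\,T(U_{r-1,m-1})+y^2\,T(U_{r-2,m-2}).
\]
By~\eqref{eq:nbc}, a uniform matroid with $k$ elements and rank $k/2+O(1)$ has $T(2,0)\sim T(0,2)\sim2^{k-1}$. Therefore
\[
T(M;2,0)\sim2^{m-1},\qquad T(M;0,2)\sim2^{m+1},\qquad b(M)\sim\frac94\cdot2^m\sqrt{\frac{2}{\pi m}},
\]
and so $R_2(M)\sim8\pi n/81$.
\end{proof}

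Theorems~\ref{thm:main} and~\ref{thm:asym} together show that the minimum of $R_2$ over connected multi-path matroids with $n$ elements also has order $n$. We do not know whether its leading constant is again $8\pi/81$.

\end{document}
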